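\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{examp}[prop]{Example}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\scd}{scd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
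\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathfrak D}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rhotilde}{\tilde{\rho}}
\newcommand{\Thetabar}{\overline{\Theta}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Rsq}{R^{\square}_{\rhobar}}
\newcommand{\Dsq}{D^{\square}_{\rhobar}}
\newcommand{\Rps}{R^{\mathrm{ps}}_{\Thetabar}}
\newcommand{\Dps}{D^{\mathrm{ps}}_{\Thetabar}}
\newcommand{\Agen}{A^{\mathrm{gen}}_{G,\Thetabar}}
\newcommand{\abp}{\mathrm{ab},p}

\title[Generalised tori and twisted group algebras]{On Galois deformation rings:\\ generalised tori and twisted group algebras}
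\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the deformation rings of mod $p$ representations of an arbitrary profinite group with values in a generalised torus, without extending the coefficients. They are formally smooth over twisted group algebras. We determine the profinite groups for which all such representations lift to characteristic zero and, for Galois groups of $p$-adic fields, the coefficient rings over which a lift exists. Over number fields we construct lifts using one auxiliary rational prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $L$ of $\Qp$. Write $\OO$ for its ring of integers, $\varpi$ for a uniformiser, $k$ for the residue field and $U=1+\varpi\OO$ for the group of principal units. Following Pa\v{s}k\={u}nas and Quast \cite{PQ}, we call a smooth affine $\OO$-group scheme $G$ a \emph{generalised torus} if $T:=G^0$ is a torus and $G/T$ is finite \'etale. We assume that $T$ is split, except in Proposition \ref{nonsplit}, which treats the non-split case.

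Let $\Gamma$ be a profinite group and let $\rhobar:\Gamma\to G(k)$ be a continuous representation. Let $\pi:\Gamma\twoheadrightarrow\Delta$ be the map onto the image of $\Gamma$ in $(G/T)(k)$. The components of $G$ which $\rhobar$ does not meet play no role, so we assume that $G/T$ is the constant group scheme $\underline\Delta$. The character lattice $M$ of $T$ is a $\Delta$-module, and we put
$$M_p=M\otimes\Zp,\qquad n=\rank M,\qquad s=n-\rank M_\Delta .$$
Three rings are attached to $\rhobar$ in \cite{PQ}. The first is the framed deformation ring $\Rsq$. The second is the deformation ring $\Rps$ of the $G$-pseudocharacter $\Thetabar$ of $\rhobar$. The third is the $\Rps$-algebra $\Agen$ which classifies representations whose pseudocharacter is the universal deformation of $\Thetabar$.

Suppose that $\Gamma=\Gamma_F$ is the absolute Galois group of a finite extension $F$ of $\Qp$, and write $\Delta=\Gal(E/F)$. The main theorem of \cite{PQ}, Theorem 9.3 there, says that $\rhobar$ lifts over the ring of integers $\OO'$ of some finite extension of $L$, and it computes the three rings after extension of scalars to $\OO'$. In particular, $\Rsq$ and $\Rps$ become power series rings over the group algebra of $(\mu_{p^\infty}(E)\otimes M)^\Delta$. The lift comes from a dimension count based on the local Euler--Poincar\'e formula, and $\OO'$ is not determined. Our first theorem allows every profinite group and needs neither a lift nor an extension of scalars.

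\begin{thm}\label{thmA}
Let $\Gamma$ be any profinite group. There is an exact sequence of abelian pro-$p$ groups
\begin{equation}\label{four}
H_2(\Gamma,M_p)\xrightarrow{\ \theta\ }U\xrightarrow{\ \iota\ }P\longrightarrow H_1(\Gamma,M_p)\longrightarrow0,
\end{equation}
depending only on $G$ and $\pi$, such that the image of $\theta$ is generated by a $p$-power root of unity $\zeta$, and
\begin{gather*}
\Rps\cong\OO\br{P}\big/\overline{([\iota(u)]-u:u\in U)},\\
\Rsq\cong\Rps\br{t_1,\dots,t_s},\qquad \Agen\cong\Rps[t_1^{\pm1},\dots,t_s^{\pm1}].
\end{gather*}
If $H^1(\Gamma,\ad\rhobar)$ is finite, then $H_1(\Gamma,M_p)\cong\Zp^r\oplus\bigoplus_{i=1}^l\ZZ/q_i$ for some $r$ and $q_i$, and there are $u_1,\dots,u_l\in U$ such that
$$\Rps\cong B\br{x_1,\dots,x_r},\qquad B=\frac{\OO[y_1,\dots,y_l]}{(\zeta-1,\ y_1^{q_1}-u_1,\dots,y_l^{q_l}-u_l)}.$$
In particular, the three rings are then locally complete intersections.
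\end{thm}

The root of unity $\zeta$ decides whether $\rhobar$ lifts to characteristic zero. We write $\scd_p$ for the strict cohomological $p$-dimension.

\begin{thm}\label{thmB}
The following conditions on $\rhobar$ are equivalent:
\begin{enumerate}
\item $\zeta=1$;
\item $\Rsq$ is flat over $\OO$;
\item $p\neq0$ in $\Rsq$;
\item $\rhobar$ lifts over the ring of integers of a finite extension of $L$;
\item $\rhobar$ has such a lift with finite image.
\end{enumerate}
If they hold, the lifts with finite image are Zariski dense in $\Spec\Rsq$.

For given $\Gamma$ and $L$, the conditions hold for all $G$ and all $\rhobar$ if and only if $\scd_p\Gamma\le2$ or $L$ contains no primitive $p$-th root of unity.
\end{thm}

For example, if $p>2$ and $\OO=W(k)$, then the lifting theorem \cite[Theorem 1.1]{PQ} is true for every profinite group.

The units $u_i$ decide over which rings a lift exists. For $\Gamma_F$ we compute them. The quotient of $G(\OO)$ by the prime-to-$p$ torsion of $T(\OO)$ is an extension of $\Delta$ by $\Hom(M,U)$. Let $c$ be the inverse of its class, inflated to $\Gamma_F$. Choose a decomposition
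$$\mu:=(\mu_{p^\infty}(E)\otimes M)^\Delta=\bigoplus_{i=1}^l(\ZZ/q_i)\,z_i .$$
The invariant map of local class field theory identifies $H^2(\Gamma_F,\mu_{q_i}\otimes U)$ with $U/U^{q_i}$. Let $u_i\in U$ represent the cup product $c\cup z_i$.

\begin{thm}\label{thmC}
Let $\Gamma=\Gamma_F$ and let $B=\OO[y_1,\dots,y_l]/(y_1^{q_1}-u_1,\dots,y_l^{q_l}-u_l)$ for these units $u_i$.
\begin{enumerate}
\item We have $\Rps\cong B\br{x_1,\dots,x_r}$ and $\Rsq\cong B\br{x_1,\dots,x_m}$, where $r=n[F:\Qp]+\rank M_\Delta$ and $m=n([F:\Qp]+1)$.
\item The representation $\rhobar$ lifts over the ring of integers of a finite extension $L'/L$ if and only if each $u_i$ is a $q_i$-th power in $L'$. There is such a field with $[L':L]\le|\mu|$.
\item For given $F$, $L$ and $\Gamma_F$-module $M$, every tuple $(u_i)\in U^l$ arises from some $G$ and $\rhobar$. If $[L:\Qp]\ge l$, then one can choose $G$ and $\rhobar$ so that $B[1/p]$ is a field, and so the bound in \textup{(2)} is optimal.
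\end{enumerate}
\end{thm}

\begin{remar}
The lifting theorem for $\Gamma_F$ is extended to generalised reductive groups in \cite[Theorem 1.1]{PQ2}, again over an unspecified extension of $L$. For $\GL_n$, Luo \cite{Luo} has recently shown that a lift over $W(k)$ always exists. Theorem \ref{thmC} shows that this fails for disconnected groups. Even for $T=\Gm$ the ramification needed in $L'$ is unbounded (Example \ref{ex1}). For the normaliser of the diagonal torus in $\SL_2$, with $F=L=\QQ_2$, one can have $\Rsq\cong\ZZ_2[\zeta_8]\br{x_1,x_2}$ (Example \ref{ex2}).
\end{remar}

It is suggested in \cite[\S1.2]{PQ} that global Galois groups should be studied along the same lines. Let $K$ be a number field and let $S$ be a finite set of places containing those above $p$ and $\infty$. Theorem \ref{thmA} applies unconditionally to the Galois group $\Gamma_{K,S}$ of the maximal extension unramified outside $S$. The next theorem concerns $\zeta$ and the dimension. We write $\Gamma_v$ for a decomposition group at $v$.

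\begin{thm}\label{thmD}
Let $\rhobar:\Gamma_{K,S}\to G(k)$ be continuous, and let $K_M$ be the fixed field of the kernel of the action on $M$. If $p=2$, assume that $\rhobar|_{\Gamma_v}$ lifts to characteristic zero for every real place $v$.
\begin{enumerate}
\item For all rational primes $\ell$ in a set of positive density, $\rhobar$ has a lift to characteristic zero with finite image which is unramified outside $S$ and the places above $\ell$.
\item If Leopoldt's conjecture holds for $K_M$ and $p$, then $\Rsq$ is flat over $\OO$ of relative dimension $n([K:\QQ]+1)-\sum_{v\mid\infty}\rank M^{\Gamma_v}$. In particular, $\ell$ is not needed.
\end{enumerate}
Conversely, if Leopoldt's conjecture fails for $K$ and $p$, and $L$ contains a primitive $p$-th root of unity, then there are $G$ and $\rhobar$ as above, with $T=\Gm$ central in $G$, such that no lift of $\rhobar$ to characteristic zero is unramified outside $S$.
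\end{thm}

Thus removing $\ell$ from part (1) in general is equivalent to Leopoldt's conjecture, which we do not prove. Finally, a structure theorem of this shape forces the neutral component to be a torus.

\begin{thm}\label{thmE}
Let $G$ be any smooth affine $\OO$-group scheme. Suppose that for every finite extension $F$ of $\Qp$ the framed deformation ring of the trivial representation $\Gamma_F\to G(k)$ is a power series ring over a finite $\OO$-algebra. Then $G_k^0$ is a torus.
\end{thm}

\subsection{Working without a lift}
For $G=\Gm$, Mazur \cite[\S1.4]{Maz} computes the deformation ring by dividing each deformation by the Teichm\"uller lift. In \cite{PQ} each deformation is divided by a chosen lift. This gives a $1$-cocycle, and the space of $1$-cocycles is related to $H_1(\Gamma,M)$ following Langlands \cite{Lan}.

We divide by a lift which is only a continuous map. Such a map always exists, and its failure to be a homomorphism is a $2$-cocycle representing $c$. Deformations become $1$-cochains $\Phi$ with $d\Phi=c$. In terms of the bar complex $C_\bullet$ of $M_p$, these are characters of the pushout of
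$$C_1\xleftarrow{\ \partial\ }C_2\xrightarrow{\ c\ }U$$
with prescribed restriction to $U$. The sequence \eqref{four} and the ring $\Rsq$ can be read off from this pushout. To pass to pseudocharacters we use one result of \cite{PQ}, the comparison with the GIT quotient, together with an explicit slice for the conjugation action.

The idea that non-split extensions by a dual torus correspond to genuine characters of a cover is due to Adams--Vogan \cite{AV} over $\mathbb R$ and to Kaletha \cite[\S2.2]{Kal} over local fields. Kaletha also uses cochains with prescribed coboundary, and $P$ is a pro-$p$ analogue of his covers. Our construction of lifts with finite image follows Tate's method for lifting projective representations \cite[\S6]{Ser}. The cohomological form of Leopoldt's conjecture behind the converse in Theorem \ref{thmD} is classical \cite[(10.3.6)]{NSW}.

\subsection{Overview by section}
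Section \ref{sec_tw} contains the commutative algebra. We compute $\Rsq$ in Section \ref{sec_cochains} and compare representations with pseudocharacters in Section \ref{sec_pc}. Theorem \ref{thmA} and its non-split version are proved in Section \ref{sec_rings}, and Theorem \ref{thmB} in Section \ref{sec_lifts}. Section \ref{sec_local} proves Theorems \ref{thmC} and \ref{thmE}, and Section \ref{sec_global} proves Theorem \ref{thmD}.

\subsection{Notation}
We write $\Aa_\OO$ for the category of artinian local $\OO$-algebras with residue field $k$, and $\widehat\Aa_\OO$ for its pro-category. For $A\in\widehat\Aa_\OO$ we put $U(A)=1+\mm_A$. The functors pro-represented by $\Rsq$ and $\Rps$ are $\Dsq$ and $\Dps$. The symbol $\OO'$ always denotes the ring of integers of a finite extension $L'$ of $L$. A \emph{lift over $\OO'$} is a continuous homomorphism $\Gamma\to G(\OO')$ which reduces to $\rhobar$, or equivalently a continuous $\OO$-algebra map $\Rsq\to\OO'$.

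Cochains, and homomorphisms out of pro-$p$ groups, are continuous. A \emph{$\Gamma$-lattice} is a discrete $\Gamma$-module which is free of finite rank over $\ZZ$. We put $X=\Hom(M,\ZZ)$, so that $X\otimes V=\Hom(M,V)$. We write $\DD(N)$ for the split torus with character lattice $N$, and $I_\Delta$ for the augmentation ideal of $\ZZ[\Delta]$. The $p$-primary part of a torsion group $H$ is $H(p)$.

\section{Twisted group algebras}\label{sec_tw}

Let $P$ be an abelian pro-$p$ group and let $\iota:U\to P$ be a homomorphism.

\begin{defi}
The \emph{twisted group algebra} $\OO\tw{P}$ is the quotient of $\OO\br{P}$ by the closed ideal generated by the elements $[\iota(u)]-u$ for $u\in U$.
\end{defi}

These elements lie in the maximal ideal, so $\OO\tw P\in\widehat\Aa_\OO$. This ring pro-represents the functor $A\mapsto\Hom_U(P,U(A))$, where $\Hom_U$ denotes the set of homomorphisms $\chi$ such that $\chi\circ\iota$ is the natural map $U\to U(A)$.

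\begin{lem}\label{twisted}
Let $H$ be the cokernel of $\iota$, and let $\mathfrak a\subset\OO$ be the ideal generated by $u-1$ for $u\in\ker\iota$.
\begin{enumerate}
\item There is an isomorphism of $\OO$-modules $\OO\tw P\cong(\OO/\mathfrak a)\br H$.
\item A continuous $\OO$-algebra map $\OO\tw P\to\OO'$ induces an isomorphism of $\OO'$-algebras $\OO'\otimes_\OO\OO\tw P\cong\OO'\br H$.
\item Suppose that $H$ is finitely generated of rank $r$ over $\Zp$, with torsion subgroup $\bigoplus_{i=1}^l(\ZZ/q_i)h_i$. Let $P^{\mathrm t}\subset P$ be the preimage of the torsion subgroup. Choose $\tilde h_i\in P$ above $h_i$ and $u_i\in U$ with $q_i\tilde h_i=\iota(u_i)$. Then
\begin{gather*}
\OO\tw P\cong\OO\tw{P^{\mathrm t}}\br{x_1,\dots,x_r},\\
\OO\tw{P^{\mathrm t}}\cong(\OO/\mathfrak a)[y_1,\dots,y_l]/(y_1^{q_1}-u_1,\dots,y_l^{q_l}-u_l).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) A continuous set-theoretic section of $P\to H$ gives an $\iota(U)$-equivariant homeomorphism $P\cong\iota(U)\times H$. Hence $\OO\br P\cong\OO\br{\iota(U)}\mathbin{\widehat\otimes}_\OO\OO\br H$ as $\OO\br{\iota(U)}$-modules. The assertion follows because $\OO\tw{\iota(U)}=\OO/\mathfrak a$.

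(2) Let $\chi:P\to\OO'^\times$ be the corresponding character. The automorphism $[x]\mapsto\chi(x)[x]$ of $\OO'\br P$ sends $[\iota(u)]-u$ to $u([\iota(u)]-1)$.

(3) We have $P\cong P^{\mathrm t}\oplus\Zp^r$, which gives the first isomorphism. The group $P^{\mathrm t}$ is obtained from $\iota(U)$ by adjoining generators $\tilde h_i$ subject only to $q_i\tilde h_i=\iota(u_i)$. So $\Hom_U(P^{\mathrm t},U(A))$ is empty unless $\mathfrak aA=0$, and in that case it is the set of $(a_i)\in U(A)^l$ with $a_i^{q_i}=u_i$. Since $y_i^{q_i}-u_i\equiv(y_i-1)^{q_i}\pmod\varpi$, the displayed quotient is local and represents the same functor.
\end{proof}

\section{\texorpdfstring{The space of $1$-cochains}{The space of 1-cochains}}\label{sec_cochains}

Let $C_i=\Zp\br{\Gamma^i}\otimes M$. If $V$ is an abelian pro-$p$ group or $\Qp/\Zp$, with trivial action of $\Gamma$, then
$$\Hom(C_i,V)=C^i(\Gamma,X\otimes V),$$
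the group of inhomogeneous $i$-cochains. We use this identification throughout. The coboundary is given by $df=f\circ\partial$ for unique maps $\partial:C_{i+1}\to C_i$. The resulting bar complex computes $H_i:=H_i(\Gamma,M_p)$. Let $Z_i\subset C_i$ be the group of cycles. We have $\partial([\gamma]\otimes m)=\gamma^{-1}m-m$, so
$$\partial C_1=I_\Delta M\otimes\Zp\cong\Zp^s .$$
Pontryagin duality and the sequence $0\to X\to X\otimes\QQ\to X\otimes\QQ/\ZZ\to0$ give
\begin{equation}\label{dual}
\Hom(H_i,\Qp/\Zp)\cong H^i(\Gamma,X\otimes\Qp/\Zp)\cong H^{i+1}(\Gamma,X)(p),\qquad i\ge1.
\end{equation}

A torsion-free abelian pro-$p$ group is projective, because its dual is divisible. Hence all closed subgroups of $C_i$ are projective, $Z_i$ is a direct summand of $C_i$, and for pro-$p$ groups $V$ we have the universal coefficient sequence
\begin{equation}\label{uct}
0\to\Ext^1(H_{i-1},V)\to H^i(\Gamma,X\otimes V)\to\Hom(H_i,V)\to0 .
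\end{equation}
Note that $\ad\rhobar=X\otimes k$. So $H_i$ is finitely generated over $\Zp$ if $H^i(\Gamma,\ad\rhobar)$ is finite. If $H_{i-1}$ and $H_i$ are both finitely generated, then $H_i$ and $H^i(\Gamma,X\otimes\Zp)$ have the same rank.

We have $T(\OO)=T'\times(X\otimes U)$, where $T'\cong T(k)$ is the prime-to-$p$ torsion. Both factors are normal in $G(\OO)$. Since $G$ is smooth and $\pi$ is surjective, $G(\OO)\to\Delta$ has a set-theoretic section $\sigma$. Let $\rhotilde(\gamma)$ be the unique element of $T'\sigma(\pi(\gamma))$ which reduces to $\rhobar(\gamma)$. The map $\rhotilde:\Gamma\to G(\OO)$ is locally constant. Put
$$c(g,h)=\rhotilde(gh)\rhotilde(h)^{-1}\rhotilde(g)^{-1}\in X\otimes U .$$
Computing modulo $T'$ shows that $c$ is inflated from $\Delta$: it is the inverse of the $2$-cocycle of the extension $G(\OO)/T'$ defined by $\sigma$. In particular, it depends on $\rhobar$ only through $\pi$.

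We view $c$ as a homomorphism $C_2\to U$ which is trivial on $\partial C_3$. Its restriction to $Z_2$ defines
$$\theta:H_2\to U,$$
which depends only on the cohomology class of $c$. That class is killed by $|\Delta|$. So the image of $\theta$ is a torsion subgroup of $U$, and is generated by a $p$-power root of unity $\zeta$.

\begin{defi}
Let $P^\square$ be the quotient of $U\oplus C_1$ by the closed subgroup of elements $(c(w)^{-1},\partial w)$ with $w\in C_2$. Let $P\subset P^\square$ be the image of $U\oplus Z_1$, and let $\iota:U\to P$ be induced by the first summand.
\end{defi}

Thus $\partial w=\iota(c(w))$ in $P$ for all $w\in C_2$. The kernel of $\iota$ is $c(Z_2)=\theta(H_2)$ and its cokernel is $Z_1/\partial C_2=H_1$. This is the exact sequence \eqref{four}. The differential $\partial$ also induces an exact sequence
\begin{equation}\label{split}
0\to P\to P^\square\xrightarrow{\ \partial\ }I_\Delta M\otimes\Zp\to0,
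\end{equation}
which splits because its last term is free.

\begin{prop}\label{framed}
We have $\Rsq\cong\OO\tw{P^\square}$. If $\rho^u$ is the universal deformation, then the image of $[\gamma]\otimes m\in C_1$ corresponds to the unit $m(\rho^u(\gamma)\rhotilde(\gamma)^{-1})$.
\end{prop}

\begin{proof}
Let $A\in\Aa_\OO$. The kernel of $G(A)\to G(k)$ is $X\otimes U(A)$. So the continuous maps $\rho:\Gamma\to G(A)$ which reduce to $\rhobar$ are the products $\Phi\rhotilde$ with $\Phi\in C^1(\Gamma,X\otimes U(A))$. We have
$$\rho(g)\rho(h)=\Phi(g)\,{}^g\Phi(h)\,c(g,h)^{-1}\rhotilde(gh).$$
Hence $\rho$ is a homomorphism if and only if $d\Phi=c$ in $C^2(\Gamma,X\otimes U(A))$. This says that $\Phi:C_1\to U(A)$ and the natural map $U\to U(A)$ together define a homomorphism on $P^\square$. Therefore $\Dsq(A)=\Hom_U(P^\square,U(A))$.
\end{proof}

\section{Pseudocharacters}\label{sec_pc}

We use Lafforgue's $G$-pseudocharacters in the form of \cite[Definition 6.1]{PQ}. A pseudocharacter with values in an $\OO$-algebra $A$ is a compatible family of $\OO$-algebra maps $\Theta_j:\OO(G^j)^T\to\Map(\Gamma^j,A)$. It is continuous if each $\Theta_j$ takes values in continuous functions. The pseudocharacter $\Theta_\rho$ of a representation $\rho$ evaluates invariant functions at the tuples $(\rho(\gamma_1),\dots,\rho(\gamma_j))$.

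A representation or pseudocharacter is \emph{admissible} if its image under $G\to\underline\Delta$ is the one given by $\pi$. If we forget the topology of $\Gamma$, admissible representations and pseudocharacters are the points of affine $\OO$-schemes $\Rep$ and $\PC$. By \cite[Corollary 6.4]{PQ}, the map $\rho\mapsto\Theta_\rho$ induces an isomorphism
\begin{equation}\label{git}
\OO(\PC)\cong\OO(\Rep)^T .
\end{equation}
That result holds for every abstract group and does not assume that $\Rep(\OO)$ is non-empty. Pseudocharacters for $\underline\Delta$ are the same as homomorphisms \cite[Lemma 6.3]{PQ}, so every deformation of $\Thetabar$ is admissible. By definition,
\begin{equation}\label{agen}
\Spec\Agen=\Rep\times_{\PC}\Spec\Rps .
\end{equation}

Let $G_\delta$ be the component of $G$ above $\delta\in\Delta$. Conjugation by $t\in T(A)$ acts on $G_\delta(A)$ as left multiplication by the element
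$$\beta_\delta(t)\in T(A),\qquad\beta_\delta(t)(m)=t(m-\delta^{-1}m).$$
So the conjugation action factors through $\Tbar:=T/T^\Delta=\DD(I_\Delta M)\cong\Gm^s$. For each $\delta$ choose $\gamma_\delta\in\Gamma$ above it, and put $Y=\prod_{\delta\in\Delta}G_\delta$.

\begin{lem}\label{slice}
There is a morphism $f:Y\to\Tbar$ such that $f(t\cdot y)=tf(y)$ for all points $t$ of $\Tbar$ and $y$ of $Y$, and $f((\rhotilde(\gamma_\delta))_\delta)=1$.
\end{lem}

\begin{proof}
The homomorphism $(\beta_\delta)_\delta:\Tbar\to\prod_\delta T$ is dual to a surjection $\bigoplus_\delta M\to I_\Delta M$. Since $I_\Delta M$ is free, $(\beta_\delta)_\delta$ has a left inverse $\eta$ which is a homomorphism. Take $f((g_\delta)_\delta)=\eta((g_\delta\rhotilde(\gamma_\delta)^{-1})_\delta)$.
\end{proof}

For admissible $\rho$ put $f(\rho)=f((\rho(\gamma_\delta))_\delta)$. Let $\Rep^1\subset\Rep$ be the closed subscheme defined by $f(\rho)=1$. It contains $\rhobar$.

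\begin{prop}\label{normalised}
The maps $\Tbar\times\Rep^1\to\Rep$, $(t,\rho)\mapsto t\cdot\rho$, and $\Rep^1\to\PC$, $\rho\mapsto\Theta_\rho$, are isomorphisms. If $A\in\Aa_\OO$, then $\rho\in\Rep^1(A)$ is continuous if and only if $\Theta_\rho$ is continuous.
\end{prop}

\begin{proof}
The first map has inverse $\rho\mapsto(f(\rho),f(\rho)^{-1}\cdot\rho)$. It is equivariant for the translation action of $T$ on $\Tbar$. Hence $\OO(\Rep)^T=\OO(\Rep^1)$, and the second map is an isomorphism by \eqref{git}.

If $\rho$ is continuous, so is $\Theta_\rho$. For the converse let $h\in\OO(G)$. The function $(y,g)\mapsto h(f(y)^{-1}\cdot g)$ on $Y\times G$ is $T$-invariant. As $Y\times G$ is open and closed in $G^{|\Delta|+1}$, it extends by zero to an invariant function $\tilde h$. For $\rho\in\Rep^1(A)$ we have
$$h(\rho(\gamma))=(\Theta_\rho)_{|\Delta|+1}(\tilde h)((\gamma_\delta)_\delta,\gamma).$$
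So if $\Theta_\rho$ is continuous, then $h\circ\rho$ is continuous for every $h$, and $\rho$ is continuous.
\end{proof}

\begin{cor}\label{orbits}
For $A\in\Aa_\OO$ the map $\Dsq(A)\to\Dps(A)$ is surjective. Its fibres are the orbits of $\Hom(I_\Delta M,U(A))\subset\Tbar(A)$.
\end{cor}

\begin{proof}
Let $\Theta\in\Dps(A)$ and let $\rho\in\Rep^1(A)$ correspond to it. Then $\rho$ is continuous. Its reduction is the point of $\Rep^1(k)$ with pseudocharacter $\Thetabar$, which is $\rhobar$. The admissible representations with pseudocharacter $\Theta$ are the $t\cdot\rho$ with $t\in\Tbar(A)$. They are continuous, and $t\cdot\rho$ reduces to $\rhobar$ if and only if $t$ reduces to $1$.
\end{proof}

\section{Deformation rings}\label{sec_rings}

\begin{proof}[Proof of Theorem \ref{thmA}]
The sequence \eqref{four} was constructed in Section \ref{sec_cochains}. Identify $\Dsq(A)$ with $\Hom_U(P^\square,U(A))$ by Proposition \ref{framed}. By the formula for $\beta_\delta$, an element $t\in\Hom(I_\Delta M,U(A))$ acts on this set as multiplication by $(t\circ\partial)^{-1}$. Since \eqref{split} splits, restriction to $P$ identifies the set of orbits with $\Hom_U(P,U(A))$. Corollary \ref{orbits} now identifies $\Rps\to\Rsq$ with the natural map
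$$\OO\tw P\to\OO\tw{P^\square}\cong\OO\tw{P\oplus\Zp^s}\cong\OO\tw P\br{t_1,\dots,t_s}.$$
Proposition \ref{normalised} gives $\Rep\cong\Gm^s\times\PC$ over $\PC$, so the description of $\Agen$ follows from \eqref{agen}.

If $H^1(\Gamma,\ad\rhobar)$ is finite, then $H_1$ is finitely generated by \eqref{uct}, and Lemma \ref{twisted}(3) gives the presentation of $\Rps$. The ring $B$ is a complete intersection because $\OO/(\zeta-1)$ is one and the remaining equations are monic in distinct variables.
\end{proof}

The structure theorem also holds for non-split tori, still without extending the scalars. In that case $M$, $H_1$ and $\zeta$ refer to a finite unramified extension $\OO_1$ of $\OO$ which splits $T$.

\begin{prop}\label{nonsplit}
Let $G$ be any generalised torus and suppose that $H^1(\Gamma,\ad\rhobar)$ is finite. Let $r$ be the rank of $H_1$, let $\mu$ be its torsion subgroup, and let $\mathfrak a=\OO\cap(\zeta-1)\OO_1$. There is a complete intersection $\OO/\mathfrak a$-algebra $B$, free of rank $|\mu|$, such that
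$$\Rps\cong B\br{x_1,\dots,x_r},\qquad\Rsq\cong\Rps\br{t_1,\dots,t_s},$$
and $\Spec\Agen\cong(T/T^\Delta)\times_\OO\Spec\Rps$.
\end{prop}

\begin{proof}
The three rings for $G_{\OO_1}$ are obtained from those for $G$ by applying $\OO_1\otimes_\OO-$. We run the construction over $\OO_1$, choosing $\sigma$, and hence $\rhotilde$, with values in $G(\OO)$. The group $\Sigma=\Gal(\OO_1/\OO)$ acts on $M$, commuting with $\Delta$, and $c:C_2\to1+\varpi\OO_1$ is $\Sigma$-equivariant. So $\Sigma$ acts on $P^{\mathrm t}\subset P\subset P^\square$. By the formula in Proposition \ref{framed}, the map $P^\square\to(\OO_1\otimes_\OO\Rsq)^\times$ is equivariant. Hence the subring $\OO_1\tw{P^{\mathrm t}}$ of $\OO_1\otimes_\OO\Rps$ is $\Sigma$-stable. By Galois descent it equals $\OO_1\otimes_\OO B$ for a subring $B\subset\Rps$. The stated properties of $B$ descend from $\OO_1$.

Consider the local maps $B\to\Rps$ and $\Rps\to\Rsq$. They are flat with regular closed fibres, of dimensions $r$ and $s$, since this is true over $\OO_1$. All residue fields are $k$, so the closed fibres are power series rings over $k$. Lifting coordinates gives a surjection $B\br{x_1,\dots,x_r}\to\Rps$ which is an isomorphism on closed fibres. By flatness and Nakayama's lemma it is an isomorphism. The same argument applies to the second map.

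Finally, $\Spec\Agen$ is a $T/T^\Delta$-torsor over $\Spec\Rps$, as one sees over $\OO_1$. It is smooth and has the $k$-point $\rhobar$, so it has a section by Hensel's lemma.
\end{proof}

\section{Lifts to characteristic zero}\label{sec_lifts}

We return to split $T$. Fix an isomorphism $\mu_{p^\infty}(\overline L)\cong\Qp/\Zp$. By \eqref{dual}, $\theta$ becomes a class
$$\ob(\rhobar)\in H^3(\Gamma,X)(p),$$
which vanishes if and only if $\zeta=1$. Replacing $\rhotilde$ by any other continuous map lifting $\rhobar$ changes $c$ by a coboundary. Hence $\ob(\rhobar)$ is compatible with pullback along continuous homomorphisms $\Gamma'\to\Gamma$.

\begin{prop}\label{equiv}
Conditions \textup{(1)--(5)} of Theorem \ref{thmB} are equivalent, and they imply that the lifts with finite image are Zariski dense.
\end{prop}

\begin{proof}
Lemma \ref{twisted}(1) and Proposition \ref{framed} show that (1) implies (2). The implications $(2)\Rightarrow(3)$ and $(5)\Rightarrow(4)\Rightarrow(3)$ are clear. If $\zeta\ne1$, then $\zeta-1$ divides $p$ and vanishes in $\Rsq$. So (3) implies (1).

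Assume (1), and let $q$ be the $p$-part of $|\Delta|$. Then $c^q=db$ for some $b:\Delta\to X\otimes U$. Over a suitable $\OO'$ we can write $b=b_1^q$ with $b_1:\Delta\to X\otimes(1+\mm_{\OO'})$. The cocycle $c/db_1$ is a homomorphism $C_2\to\mu_q(L')$, and it is trivial on $Z_2$ because $\theta=1$. So it defines a character of the closed subgroup $\partial C_2$ of $C_1$. By Pontryagin duality this extends to a character $\Phi_1:C_1\to\mu_{p^\infty}(\overline L)$ with finite image. Enlarge $\OO'$ to contain that image. Then $d(b_1\Phi_1)=c$, so $\rho=b_1\Phi_1\rhotilde$ is a lift over $\OO'$. It is locally constant, which proves (5).

By Lemma \ref{twisted}(2), $\rho$ identifies $\OO'\otimes_\OO\Rsq$ with $\OO'\br N$, where $N=C_1/\partial C_2$. A character $\chi$ of $N$ of finite order is a locally constant $1$-cocycle, so the corresponding lift $\chi\rho$ has finite image. An element of $\OO'\br N$ killed by all such $\chi$ vanishes in the group algebra of every finite quotient of $N$, and so is zero. This proves the density.
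\end{proof}

\begin{lem}\label{realise}
Let $M$ be a $\Gamma$-lattice.
\begin{enumerate}
\item For every locally constant $2$-cocycle $a:\Gamma^2\to X\otimes U$ there are $G$ and $\rhobar$ which give rise to the $\Gamma$-lattice $M$ and to a cocycle $c$ cohomologous to $a$.
\item Every homomorphism $H_2(\Gamma,M_p)\to\mu_{p^\infty}(L)$ occurs as $\theta$ for such a pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After changing $a$ by a coboundary, it is inflated from a normalised cocycle on a finite quotient $\pi:\Gamma\twoheadrightarrow\Delta$ through which $\Gamma$ acts on $M$. Let $G$ be the scheme $\DD(M)\times\underline\Delta$ with the group law
$$(t,\delta)(t',\delta')=(t\cdot{}^\delta t'\cdot a(\delta,\delta')^{-1},\ \delta\delta').$$
As $a\equiv1\pmod\varpi$, the map $\rhobar(\gamma)=(1,\pi(\gamma))$ is a homomorphism to $G(k)$. The section $\sigma(\delta)=(1,\delta)$ gives $c=a$.

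(2) Since $Z_2$ is a direct summand of $C_2$, the given homomorphism is induced by some $a:C_2\to\mu_{p^\infty}(L)$. This is a locally constant cocycle, and we apply (1).
\end{proof}

\begin{examp}
For $\Gamma=\Zp^2$ and $M=\ZZ$ we have $H_1=\Zp^2$ and $H_2=\Zp$. So for every $\zeta\in\mu_{p^\infty}(L)$ the ring $(\OO/(\zeta-1))\br{x_1,x_2}$ occurs as $\Rsq$.
\end{examp}

\begin{proof}[Proof of Theorem \ref{thmB}]
Only the last assertion remains. If $L$ contains no primitive $p$-th root of unity, then $\zeta=1$. If $\scd_p\Gamma\le2$, then $H^3(\Gamma,X)(p)=0$, and again $\zeta=1$.

Conversely, suppose that $L$ contains a primitive $p$-th root of unity and that $\zeta=1$ for all $G$ and $\rhobar$. A non-zero abelian pro-$p$ group has a quotient of order $p$. So Lemma \ref{realise}(2) and \eqref{dual} show that $H^3(\Gamma,N)(p)=0$ for every $\Gamma$-lattice $N$. By passing to direct limits, the same holds for all torsion-free discrete modules $N$. Such a module embeds into the coinduced module of continuous maps $\Gamma\to N$. The cokernel is torsion-free, since evaluation at $1$ splits the embedding as a map of abelian groups. Dimension shifting gives $H^i(\Gamma,N)(p)=0$ for all $i\ge3$. Finally, every discrete module is the quotient of a torsion-free discrete module by a torsion-free submodule. So the vanishing holds for all discrete modules, that is, $\scd_p\Gamma\le2$.
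\end{proof}

The group $H_1$ can be described as in \cite[Theorem 1.4]{PQ}. The following lemma is an abstract pro-$p$ form of Langlands' isomorphism \cite{Lan}.

\begin{lem}\label{transfer}
Let $\Gamma'$ be an open normal subgroup of $\Gamma$ which acts trivially on $M$, and put $Q=\Gamma/\Gamma'$. If $H^3(\Gamma,N)(p)=0$ for all $Q$-lattices $N$, then $H_1(\Gamma,M_p)\cong(\Gamma'^{\,\abp}\otimes M)^Q$, where $\Gamma'^{\,\abp}$ is the maximal abelian pro-$p$ quotient.
\end{lem}

\begin{proof}
By \eqref{dual}, $H_2(\Gamma,N\otimes\Zp)=0$ for all $Q$-lattices $N$. So the functor $\mathcal H(N)=H_1(\Gamma,N\otimes\Zp)$ takes short exact sequences of $Q$-lattices to left exact sequences. As in \cite[\S4]{PQ}, give $J=\ZZ[Q]\otimes M$ the action $\gamma(x\otimes m)=x\gamma^{-1}\otimes m$ of $\Gamma$, and the commuting diagonal left action of $Q$. The map $m\mapsto\sum_{x\in Q}x\otimes xm$ identifies the $\Gamma$-module $M$ with $J^Q$, the kernel of $d:J\to C^1(Q,J)$. Since $H^1(Q,J)=0$, the image of $d$ is $Z^1(Q,J)$, so its cokernel is a lattice. Hence $\mathcal H(M)=\mathcal H(J)^Q$. By Shapiro's lemma, $\mathcal H(J)=\Gamma'^{\,\abp}\otimes M$ with the diagonal action of $Q$.
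\end{proof}

\begin{cor}\label{verbatim}
Suppose that $\scd_p\Gamma\le2$ and let $\Gamma'=\ker\pi$. Then $\rhobar$ lifts over some $\OO'$, and for every such $\OO'$ we have
$$\OO'\otimes_\OO\Rps\cong\OO'\br{(\Gamma'^{\,\abp}\otimes M)^\Delta}.$$
\end{cor}

\begin{proof}
Combine Theorems \ref{thmA} and \ref{thmB} with Lemmas \ref{twisted}(2) and \ref{transfer}.
\end{proof}

\section{Local Galois groups}\label{sec_local}

Let $F$ be a finite extension of $\Qp$ and let $\Gamma=\Gamma_F$. We use Tate's theorems on local Galois cohomology \cite[Chapter VII]{NSW}: finiteness, duality, the Euler--Poincar\'e formula, and the fact that $\Gamma_F$ has strict cohomological dimension $2$. By \eqref{dual} and \eqref{uct}, they show that $H_2=0$ and that $H_1$ is finitely generated of rank
\begin{equation}\label{localrank}
r=n[F:\Qp]+\rank M_\Delta .
\end{equation}

We have $\mu=H^0(\Gamma_F,\mu_{p^\infty}\otimes M)$. Let $V$ be a finitely generated $\Zp$-module. The element $z_i$ defines an equivariant map $X\otimes V\to\mu_{q_i}\otimes V$. Since $H^2(\Gamma_F,-)$ is right exact on finite modules, we obtain maps
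$$\lambda_i:H^2(\Gamma_F,X\otimes V)\xrightarrow{\ \cup z_i\ }H^2(\Gamma_F,\mu_{q_i}\otimes V)=H^2(\Gamma_F,\mu_{q_i})\otimes V\cong V/q_iV,$$
where the last isomorphism is given by $q_i\inv_F$. They are natural in $V$, and the unit $u_i$ of Theorem \ref{thmC} represents $\lambda_i(c)$. Local duality says that
\begin{equation}\label{tate}
H^2(\Gamma_F,X\otimes\Zp)\to\Hom(\mu,\Qp/\Zp),\qquad f\mapsto[z_i\mapsto\lambda_i(f)/q_i],
\end{equation}
is an isomorphism.

\begin{lem}\label{units}
There are $\tilde h_i\in Z_1$ and $w_i\in C_2$ with $\partial w_i=q_i\tilde h_i$, such that the classes $h_i$ of the $\tilde h_i$ give a decomposition $\bigoplus_i(\ZZ/q_i)h_i$ of the torsion subgroup of $H_1$, and such that $c(w_i)$ represents $\lambda_i(c)\in U/U^{q_i}$.
\end{lem}

\begin{proof}
Since $H_2=0$, the sequence \eqref{uct} gives
$$H^2(\Gamma_F,X\otimes\Zp)\cong\Ext^1(H_1,\Zp)\cong\Hom((H_1)_{\mathrm{tors}},\Qp/\Zp).$$
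Explicitly, if $\tilde h\in Z_1$ and $\partial w=q\tilde h$, then a cocycle $f$ sends the class of $\tilde h$ to $f(w)/q$. Comparing with \eqref{tate} and dualising, we get an isomorphism $\mu\cong(H_1)_{\mathrm{tors}}$. Let $h_i$ be the image of $z_i$, and choose $\tilde h_i$ above $h_i$ and $w_i$ with $\partial w_i=q_i\tilde h_i$. Then
$$\lambda_i(f)=f(w_i)\bmod q_iV$$
for all cocycles $f:C_2\to V$ when $V=\Zp$, and hence when $V=\Zp^d$. Choose a surjection $\Zp^d\to U$. The cocycle $c$ factors through $C_2/\partial C_3\cong\partial C_2$, which is projective. So $c$ lifts to a cocycle with values in $\Zp^d$, and the formula holds for $c$ by naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $\zeta=1$, and $q_i\tilde h_i=\iota(c(w_i))$ in $P$. Multiplying $u_i$ by a $q_i$-th power does not change $B$ up to isomorphism. So (1) follows from Theorem \ref{thmA}, Lemmas \ref{twisted}(3) and \ref{units}, and \eqref{localrank}.

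By (1), a lift over $\OO'$ exists if and only if there is an $\OO$-algebra map $B\to\OO'$. This gives the criterion in (2). Since $B$ is free of rank $|\mu|$ over $\OO$, any residue field of $B[1/p]$ is a field $L'$ as required.

For (3), let $(u_i)\in U^l$ and let $q$ be the exponent of $\mu$. The map
$$(\lambda_i)_i:H^2(\Gamma_F,X\otimes V)\to\prod_iV/q_iV$$
is bijective for $V=\Zp^d$ by \eqref{tate}, so it is surjective for $V=U/U^q$. Choose a class which maps to $(u_i)$. If we give $X\otimes U^q$ the discrete topology, then $H^3(\Gamma_F,X\otimes U^q)=0$. So the class lifts to a locally constant cocycle with values in $X\otimes U$, and Lemma \ref{realise}(1) provides $G$ and $\rhobar$.

It remains to choose the $u_i$ so that $B[1/p]$ is a field. We use Kneser's theorem \cite{Kne}: if $W\subset\overline L^\times$ is a subgroup containing $L^\times$ with finite index, then $[L(W):L]=[W:L^\times]$, provided that every root of unity of odd prime order in $W$ lies in $L$, and that $1\pm\sqrt{-1}\in W$ implies $\sqrt{-1}\in L$.

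The group $L^\times$ has a direct factor $\Zp^{[L:\Qp]}$ contained in $U$. As $[L:\Qp]\ge l$, there are $u_1,\dots,u_l\in U$ and a homomorphism $\nu:L^\times\to\Zp^l$ which sends them to the standard basis $e_1,\dots,e_l$. Let $W$ be the abelian group obtained from $L^\times$ by adjoining generators $y_i$ with $y_i^{q_i}=u_i$. Extend $\nu$ to $W\to\Qp^l$ by $\nu(y_i)=e_i/q_i$. The induced map $W/L^\times\to(\Qp/\Zp)^l$ is injective, so all torsion of $W$ lies in $L^\times$. A choice of roots of the $u_i$ gives a map $W\to\overline L^\times$. Its kernel is finite and meets $L^\times$ trivially, so it is trivial. All roots of unity in $W$ lie in $L$, and $1\pm\sqrt{-1}\in W$ implies $\pm\sqrt{-1}=(1\pm\sqrt{-1})^2/2\in W$. Hence Kneser's theorem applies. The quotient $L(W)$ of $B[1/p]$ has degree $|\mu|$, so it equals $B[1/p]$.
\end{proof}

\begin{examp}\label{ex1}
Let $q>1$ be a power of $p$, and let $F=\Qp(\mu_q)$, $M=\ZZ$ and $\OO=W(k)$. By Theorem \ref{thmC}(3) there are a central extension $G$ of a finite group by $\Gm$ and a representation $\rhobar$ with $B=W(k)[y]/(y^q-1-p)$. This polynomial is Eisenstein in $y-1$. So the coefficient field of any lift has ramification index divisible by $q$. Moreover, $\Rsq$ is a domain, although it has $q$ geometric irreducible components.
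\end{examp}

\begin{examp}\label{ex2}
Let $F=L=\QQ_2$ and let $G$ be the normaliser of the diagonal torus in $\SL_2$. Then $G(\mathbb F_2)$ has order $2$. Let $\rhobar$ cut out $E=\QQ_2(\sqrt{-1})$. The non-trivial element of $\Delta$ acts by $-1$ on both $M$ and $\mu_{2^\infty}(E)=\mu_4$, so $\mu\cong\ZZ/4$. The standard Weyl element has square $-1$. So $c$ takes values in $\{\pm1\}$, and its class is the inflation of the class of the extension $\ZZ/4\to\Delta$. This is the Hilbert symbol $(-1,-1)$, which is non-trivial over $\QQ_2$. Hence $u_1=-1$ and
$$\Rsq\cong\big(\ZZ_2[y]/(y^4+1)\big)\br{x_1,x_2}.$$
\end{examp}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $q>2$ be a power of $p$, and put $F=\Qp(\mu_q)$, $d=[F:\Qp]$ and $n=\dim G_k$. By Demushkin's theorem \cite[\S VII.5]{NSW}, the maximal pro-$p$ quotient of $\Gamma_F$ has $d+2\ge4$ generators and the single relation
\begin{equation}\label{dem}
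g_1^q[g_1,g_2][g_3,g_4]\cdots[g_{d+1},g_{d+2}]=1 .
\end{equation}
Let $\widehat G$ be the formal completion of $G$ at the identity of $G_k$, and let $R$ be the framed deformation ring of the trivial representation. Then $\Spf R$ is the locus in $\widehat G^{d+2}$ defined by \eqref{dem}.

Write $R\cong B\br{x_1,\dots,x_m}$ with $B$ finite over $\OO$, and let $e:R\to\OO$ be the trivial lift. The continuous $\OO$-derivations $R\to\OO$ at $e$ form the module $\Hom(\Gamma_F,\Lie G)$, of rank $(d+1)n$. The derivations $e\circ\partial/\partial x_i$ are linearly independent, so $m\le(d+1)n$.

Let $\mathcal Y=\Spf(R/\varpi)^{\mathrm{red}}\cong\Spf k\br{x_1,\dots,x_m}$. For $i\ge2$, the $i$-th coordinate axis of $\widehat G_k^{d+2}$ is reduced and satisfies \eqref{dem}, so it lies in $\mathcal Y$. Hence the projection
$$\mathrm{pr}:\mathcal Y\to\widehat G_k^{d+1},$$
which forgets $g_1$, is surjective on tangent spaces. By the bound on $m$ it is bijective on tangent spaces. Both sides are formally smooth, so $\mathrm{pr}$ is an isomorphism.

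Let $A\in\Aa_\OO$ be a $k$-algebra and let $x,y\in\widehat G(A)$. The preimage of $(1,x,y,1,\dots,1)$ under $\mathrm{pr}$ gives $g_1\in\widehat G(A)$ with $g_1^q[x,y]=1$. In a faithful linear representation of $G_k$ we have $g_1^q-1=(g_1-1)^q$, which vanishes if $\mm_A^q=0$. Since $q$ can be taken arbitrarily large, $[x,y]=1$. So $\widehat G_k$ is commutative, and hence so is $G_k^0$.

As $k$ is perfect, $G_k^0$ is the product of a torus and a smooth connected unipotent group $V$. Take $q$ large enough to kill $V$. Then $\widehat V\times1\times\dots\times1$ is reduced and satisfies \eqref{dem}. So it lies in $\mathcal Y$, and in a fibre of $\mathrm{pr}$. Hence $V$ is trivial.
\end{proof}

\section{Global Galois groups}\label{sec_global}

We keep the notation of Theorem \ref{thmD} and put $E=K_M$. We also write $S$ for the set of places of $E$ above $S$, and $S_\ell$ for the union of $S$ and the places above a rational prime $\ell$. Let
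$$\LL_S=\ker\Big(\OO_E^\times\otimes\Zp\to\prod_{w\in S}\varprojlim_jE_w^\times/(E_w^\times)^{p^j}\Big).$$
Leopoldt's conjecture for $E$ and $p$ asserts that the analogous kernel, formed with the places above $p$ only, is zero. That kernel is torsion-free, and $\LL_S$ has finite index in it. So $\LL_S$ is torsion-free, and it vanishes if and only if the conjecture holds. The next lemma is a standard consequence of Poitou--Tate duality, see \cite[\S X.3]{NSW}. We recall the proof because we need its dependence on $S$.

\begin{lem}\label{leop}
We have $H^3(\Gamma_{E,S},\ZZ)(p)\cong\Hom(\LL_S,\Qp/\Zp)$. For a finite set $S'\supset S$, inflation corresponds to restriction to $\LL_{S'}\subset\LL_S$.
\end{lem}

\begin{proof}
Write $\ker^i_S(A)\subset H^i(\Gamma_{E,S},A)$ for the classes which are trivial at all places in $S$. The set $S$ is finite and $H^2(E_w,\Qp/\Zp)=0$ for all $w$. So the left hand side is $\varinjlim_j\ker^2_S(\ZZ/p^j)$. By Poitou--Tate duality \cite[Theorem I.4.10(a)]{Mil}, its dual is $\varprojlim_j\ker^1_S(\mu_{p^j})$. Kummer theory and the finiteness of the class group give $\varprojlim_jH^1(\Gamma_{E,S},\mu_{p^j})=\OO_{E,S}^\times\otimes\Zp$. An element which is trivial at all places in $S$ has trivial valuations, so the dual is $\LL_S$.

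For the last assertion, compute the pairing of the inflation of $a\in\ker^2_S(\ZZ/p^j)$ with $b\in\ker^1_{S'}(\mu_{p^j})\subset\ker^1_S(\mu_{p^j})$ by Tate's cochain formula \cite[\S I.4]{Mil}. All the global cochains in it can be inflated from $\Gamma_{E,S}$, and the local cochains at $w\in S'\setminus S$ can be taken unramified. The term at such a place is the invariant of a $2$-cocycle of the unramified Galois group with values in units, so it is zero. The remaining terms give the pairing of $a$ with $b$ for the set $S$.
\end{proof}

We now shrink $\LL_S$ using a single rational prime. The argument is modelled on Chevalley's theorem on congruence subgroups of unit groups \cite{Che}.

\begin{lem}\label{oneprime}
For every $a\ge1$ there is a set of rational primes $\ell$ of positive density such that $\LL_{S_\ell}\subset p^a\LL_S$.
\end{lem}

\begin{proof}
Let $E'$ be the Galois closure of $E$ over $\QQ$, let $\Sigma=\Gal(E'/\QQ)$, and let $\mathcal U$ be the maximal torsion-free quotient of $\OO_{E'}^\times\otimes\Zp$. Then $\LL_S$ embeds into $\mathcal U$. By Dirichlet's unit theorem, $\OO_{E'}^\times\otimes\QQ$ is a direct summand of $\QQ[\Sigma]$. So there is a linear form $\lambda:\mathcal U\to\Zp$ such that
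$$\Lambda:\mathcal U\to\prod_{\tau\in\Sigma}\Zp,\qquad x\mapsto(\lambda(\tau x))_{\tau},$$
is injective.

Put $E_\infty=E'(\mu_{p^\infty})$ and fix a basis of $\Zp(1)$. The Kummer map $\kappa:\Gamma_{E_\infty}\to\Hom(\mathcal U,\Zp)$ has open image. Otherwise a non-zero element of $\mathcal U[1/p]\subset H^1(\Gamma_{E'},\Qp(1))$ would restrict to zero on $\Gamma_{E_\infty}$, whereas $H^1(\Gal(E_\infty/E'),\Qp(1))=0$. So after multiplying $\lambda$ by a power of $p$ we have $\lambda=\kappa(g)$ for some $g\in\Gamma_{E_\infty}$. Since $\Lambda$ is injective on $\LL_S$, there is $b$ such that every $x\in\LL_S$ with $\Lambda(x)\equiv0\pmod{p^b}$ lies in $p^a\LL_S$.

Let $E''$ be obtained from $E'$ by adjoining all $p^b$-th roots of all units. It is finite and Galois over $\QQ$. By Chebotarev's theorem, a set of unramified primes $\ell\ne p$ of positive density lie below a prime of $E''$ with Frobenius $g|_{E''}$. Let $w$ be the prime of $E'$ below such a prime. Then $\ell$ splits completely in $E'(\mu_{p^b})$, and $\lambda\bmod p^b$ is the $p^b$-th power residue symbol at $w$. An element $x\in\LL_{S_\ell}$ is trivial at every prime of $E'$ above $\ell$. So each $\tau x$ is trivial at $w$, and $\Lambda(x)\equiv0\pmod{p^b}$. Hence $x\in p^a\LL_S$.
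\end{proof}

Choose an exact sequence of $\Gal(E/K)$-lattices
$$0\to N\to\ZZ[\Gal(E/K)]^j\to X\to0 .$$
By Shapiro's lemma it induces a map
$$\alpha_S:H^3(\Gamma_{E,S},\ZZ)(p)^j\to H^3(\Gamma_{K,S},X)(p),$$
which commutes with enlarging $S$.

\begin{lem}\label{real}
A class in $H^3(\Gamma_{K,S},X)(p)$ which is trivial at every real place of $K$ lies in the image of $\alpha_S$.
\end{lem}

\begin{proof}
For a finite $p$-primary module $A$, restriction identifies $H^3(\Gamma_{K,S},A)$ with $\bigoplus_{v\text{ real}}H^3(\Gamma_v,A)$ \cite[Theorem I.4.10(c)]{Mil}. Passing to the limit $N\otimes\Qp/\Zp$, we see that $H^4(\Gamma_{K,S},N)(p)$ injects into $\bigoplus_{v\text{ real}}H^4(\Gamma_v,N)$. So the connecting homomorphism kills the given class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The class $\ob(\rhobar)$ is trivial at the real places. For $p>2$ this is automatic, and for $p=2$ it follows from the hypothesis and Proposition \ref{equiv}. By Lemmas \ref{real} and \ref{leop}, $\ob(\rhobar)$ is the image under $\alpha_S$ of a tuple of characters of $\LL_S$. These are killed by some $p^a$. For $\ell$ as in Lemma \ref{oneprime} they vanish on $\LL_{S_\ell}$. So the inflation of $\ob(\rhobar)$ to $\Gamma_{K,S_\ell}$ is zero, and Proposition \ref{equiv} gives (1).

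If Leopoldt's conjecture holds for $E$ and $p$, then $\alpha_S=0$. So $\ob(\rhobar)=0$ and $\Rsq$ is flat. Moreover, $H^3(\Gamma_{K,S},X)(p)$ is finite by Lemma \ref{real}, so $H_2$ has rank zero. The global Euler--Poincar\'e formula \cite[Theorem I.5.1]{Mil} and \eqref{uct} now give
$$r=\rank M_\Delta+n[K:\QQ]-\sum_{v\mid\infty}\rank M^{\Gamma_v}.$$
The relative dimension is $r+s$ by Theorem \ref{thmA}, which proves (2).

Finally, take $M=\ZZ$ with the trivial action. If Leopoldt's conjecture fails for $K$ and $p$, then $H_2(\Gamma_{K,S},\Zp)\ne0$ by \eqref{dual} and Lemma \ref{leop}. Lemma \ref{realise}(2) gives $G$ and $\rhobar$ with $\zeta\neq1$. The condition at the real places holds because $H^3(\ZZ/2,\ZZ)=0$.
\end{proof}

\begin{cor}
Suppose that $p>2$ or that $K$ is totally imaginary, and that Leopoldt's conjecture holds for $E=K_M$ and $p$. Then $\rhobar:\Gamma_{K,S}\to G(k)$ lifts over some $\OO'$, and for every such $\OO'$ we have
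$$\OO'\otimes_\OO\Rps\cong\OO'\br{(\Gamma_{E,S}^{\abp}\otimes M)^{\Gal(E/K)}}.$$
\end{cor}

\begin{proof}
The proof of Lemma \ref{real} applies to every $\Gal(E/K)$-lattice in place of $X$. Together with Lemma \ref{leop}, it shows that the hypothesis of Lemma \ref{transfer} holds for $\Gamma'=\Gamma_{E,S}$. The assertion follows from Theorems \ref{thmA} and \ref{thmD} and Lemma \ref{twisted}(2).
\end{proof}

\end{document}
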